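\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\rr}{{\bf r}}
\newcommand{\RC}{{\mathcal{RC}}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exa}{Example}

\begin{document}
\title[On lacing diagrams and RC-graphs]
{On Lacing Diagrams, RC-graphs and the Pigeonhole Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yong \cite{Yong} embedded the minimal length lacing diagrams for a set
of rank conditions into the RC-graphs of its Zelevinsky permutation.
This removed Gr\"obner degeneration from the proof of the quiver
component formula of Knutson, Miller and Shimozono \cite{KMS}. We give
a short, self-contained proof of the embedding theorem. The laces are
routed through the grid by insertion sort. One application of the
pigeonhole principle then shows both that the pipe dream is reduced and
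that its permutation is the right one.
\end{abstract}
\maketitle

\section{Introduction}

Buch and Fulton \cite{BF} expanded the class of a type $A$ quiver
degeneracy locus in products of Schur polynomials, and predicted that
no coefficient is negative. Knutson, Miller and Shimozono \cite{KMS}
confirmed this with their ``component formula'', a sum over minimal
length lacing diagrams. One step of their argument is to show that
every such diagram can be read off an RC-graph for the Zelevinsky
permutation. They obtained this from a Gr\"obner degeneration
\cite[Corollary~6.18]{KMS}, and Yong \cite[Theorem~1]{Yong} proved it
by an explicit construction. In this paper, we simplify the proof of
Yong's theorem.

Consider maps of vector bundles $E_0\to E_1\to\cdots\to E_n$ on a
nonsingular complex variety, together with {\em rank conditions}
$\rr=\{r_{ij}\}_{0\leq i\leq j\leq n}$, where $r_{ii}$ is the rank of
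$E_i$. The points at which each composite $E_i\to E_j$ has rank at most
$r_{ij}$ form a locus $\Omega_\rr(E_\bullet)$ of expected codimension
\begin{equation}
\label{eqn:codim}
d(\rr)=\sum_{0\leq p<q\leq n}(r_{p,q-1}-r_{pq})(r_{p+1,q}-r_{pq}).
\end{equation}
When the rank conditions occur (see Section~2.1) and this codimension
is attained, the component formula reads
\begin{equation}
\label{eqn:component}
[\Omega_\rr(E_\bullet)]=\sum_{(w_1,\ldots,w_n)\in W_{\min}(\rr)}
F_{w_1}(E_0-E_1)\cdots F_{w_n}(E_{n-1}-E_n).
\end{equation}
The $F_{w_k}$ are double Stanley symmetric functions, and
$W_{\min}(\rr)$ consists of the lacing diagrams for $\rr$ of length
$d(\rr)$.

Given $W\in W_{\min}(\rr)$, Yong assembles a pipe dream from $n$ small
ones, which he obtains from canonical reduced words and the compatible
sequences of \cite{BB}. He recognizes its permutation as the Zelevinsky
permutation $v(\rr)$ by comparing lengths. This takes two further
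facts: a formula for $\ell(v(\rr))$, quoted from \cite{KMS}, and a
characterization of $v(\rr)$ as the unique shortest permutation with
prescribed block counts. Lindberg and Rajchgot \cite{LR} treat the
bipartite analogue, again by comparing lengths. Other routes to
(\ref{eqn:component}) and its $K$-theoretic extension use products in
the degenerate Hecke algebra \cite{Buch,Miller} or Thom polynomials
\cite{BFR}. Pipes that follow laces through a chain of rectangles also
appear in Elkin's work on Chern--Schwartz--MacPherson classes
\cite{Elkin}.

We keep Yong's arrangement of the pieces, but need no reduced words, no
length formula and no minimality property of $v(\rr)$. The sum
(\ref{eqn:codim}) counts certain pairs of laces. Each of these pairs is
forced to cross inside one of the $n$ pieces, and the pieces contain at
most $d(\rr)$ crosses between them. So we know what every cross does,
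and can check the definitions of an RC-graph and of $v(\rr)$ directly.

The ingredients have earlier sources. Reading laces off pipes is due to
\cite{KMS}, and the forced crossings are among the ``unavoidable''
pairs of \cite[Section~6]{Yong}. The interpretation of $d(\rr)$ in
Lemma~\ref{lemma:linked} is standard; compare the description of
minimal diagrams by their crossings in \cite[Section~3]{KMS} and the
inversion count in \cite[Section~3]{Buch}. The tiling in
Lemma~\ref{lemma:sort} is the bottom RC-graph of Bergeron and Billey
\cite{BB}, given a half turn. Our contribution is the direct argument
that joins them, and we prove both lemmas from the definitions.

Section~2 contains the definitions and the statement of the theorem.
Section~3 recalls its role in the proof of (\ref{eqn:component}). The
whole proof is in Section~4.

\section{From lacing diagrams to RC-graphs}

\subsection{Ranks and laces}
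Write $r_k=r_{kk}$. For $0\leq i\leq j\leq n$ put
\[s_{ij}=r_{ij}-r_{i-1,j}-r_{i,j+1}+r_{i-1,j+1},\]
reading a term as zero if one of its indices is out of range. We assume
throughout that $\rr$ {\em occurs}, which amounts to $s_{ij}\geq 0$ for
all $i\leq j$.

A {\em lacing diagram} \cite{AD,KMS} has columns of vertices numbered
$0,\ldots,n$, and a partial matching between each two adjacent columns.
Column $k$ has $r_k$ vertices, numbered from the bottom. The connected
components are called {\em laces}, and a lace running from column $i$
to column $j$ has {\em type} $(i,j)$. The diagram is {\em for} $\rr$ if
it has $s_{ij}$ laces of each type $(i,j)$. In that case, by
telescoping,
\begin{equation}
\label{eqn:ranks}
r_{pq}=\#\{\text{laces of type $(i,j)$ with $i\leq p$ and $j\geq q$}\}
\qquad (p\leq q).
\end{equation}

We write a lacing diagram as $W=(w_1,\ldots,w_n)$. Here $w_k$ is the
$r_{k-1}\times r_k$ partial permutation matrix whose $(s,t)$ entry is
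$1$ when vertex $s$ of column $k-1$ is joined to vertex $t$ of column
$k$.

An $a\times b$ partial permutation $\rho$ extends to
$\tilde\rho\in S_{a+b}$ as follows. Set $\tilde\rho(s)=t$ if $\rho$ has
a $1$ at $(s,t)$, give the empty rows the values $b+1,b+2,\ldots$ in
order, and list the unused values as
\begin{equation}
\label{eqn:tail}
\tilde\rho(a+1)<\tilde\rho(a+2)<\cdots<\tilde\rho(a+b).
\end{equation}
The {\em length} $\ell(\rho)$ is the number of inversions of
$\tilde\rho$, and $\ell(W)=\sum_k\ell(w_k)$. The lacing diagrams for
$\rr$ with $\ell(W)=d(\rr)$ are said to have {\em minimal length}, and
they form the set $W_{\min}(\rr)$.

\begin{exa}
\label{exa:lace}
Take $(r_0,r_1,r_2)=(2,3,2)$ and $(r_{01},r_{12},r_{02})=(1,2,0)$, so
that $d(\rr)=4$. The diagram
\[
\begin{picture}(100,50)
\put(0,21){$W=$}
\put(35,4){\circle*{4}}\put(35,24){\circle*{4}}
\put(65,4){\circle*{4}}\put(65,24){\circle*{4}}\put(65,44){\circle*{4}}
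\put(95,4){\circle*{4}}\put(95,24){\circle*{4}}
\thicklines
\put(35,4){\line(3,2){30}}
\put(65,4){\line(1,0){30}}
\put(65,44){\line(3,-2){30}}
\end{picture}
\]
has laces of types $(0,0)$, $(0,1)$, $(1,2)$ and $(1,2)$. Since
$\tilde w_1=24135$ and $\tilde w_2=13245$, its length is $3+1$, and it
lies in $W_{\min}(\rr)$.
\end{exa}

\subsection{The Zelevinsky permutation}
Let $d=r_0+\cdots+r_n$. Cut the $d\times d$ grid into horizontal strips
$R_0,\ldots,R_n$ from top to bottom, and into vertical strips
$C_0,\ldots,C_n$ from {\em right to left}, where $R_k$ has $r_k$ rows
and $C_k$ has $r_k$ columns. Put $B_{ij}=C_i\cap R_j$; this is the
block $M_{j,n-i}$ of \cite{Yong}. The squares $B_{kk}$ lie along the
antidiagonal. We call the union of the blocks $B_{ij}$ with $i\geq j+2$
the {\em corner}. Every box due north or due west of a box in the
corner is again in the corner.

The {\em Zelevinsky permutation} $v(\rr)\in S_d$
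\cite[Definition~1.7]{KMS} is the permutation $v$ whose points
$(p,v(p))$, plotted in matrix coordinates, satisfy:
\begin{itemize}
\item[(Z1)] there are $s_{ij}$ points in $B_{ij}$ for $i\leq j$, and
none in the corner;
\item[(Z2)] within each strip, the points run from northwest to
southeast.
\end{itemize}
These conditions leave no choice. By (Z1), the remaining points of
$R_j$ lie in $B_{j+1,j}$. Then (Z2) dictates which rows and columns
each block uses and how they are matched. Carrying this out from the
southeast is the recipe of \cite[Section~2.2]{Yong}. In
Example~\ref{exa:lace}, $v(\rr)=3612745$.

\subsection{RC-graphs}
A {\em pipe dream} is a tiling of a rectangle by {\em crosses}, which
join north to south and east to west, and {\em elbows}, which join
north to west and east to south. We always follow pipes southward and
westward.

Suppose a tiling of the $d\times d$ grid has crosses only in boxes
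$(p,q)$ with $p+q\leq d$. Then the $d$ pipes that enter at the top
leave on the left; the other pipes meet no crosses, and we ignore them.
The tiling is a pipe dream {\em for} $w\in S_d$ if the pipe leaving row
$p$ entered column $w(p)$, for all $p$. It is an {\em RC-graph}
\cite{BB,FK} if, in addition, no two pipes cross more than once. Let
$\RC(w)$ be the set of RC-graphs for $w$. In any pipe dream for $w$,
planarity gives:
\begin{itemize}
\item[($*$)] if one pipe enters to the right of another and leaves
above it, the two cross.
\end{itemize}

\subsection{Main result}
Draw the vertices of column $k$ of a lacing diagram along the top side
of $B_{kk}$, with vertex $t$ on top of the $t$th box from the right. A
pipe dream {\em maps to} $W$ if two vertices from adjacent columns lie
on a common pipe exactly when they are joined by an edge of $W$.

\begin{thm}[{\cite[Theorem~1]{Yong}}]
\label{thm:main}
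For any rank conditions $\rr$, there is an explicit injection
$W\mapsto D(W)$ of $W_{\min}(\rr)$ into $\RC(v(\rr))$ under which
$D(W)$ maps to $W$.
\end{thm}

\section{The component formula}

Let $W_{RP}(\rr)$ be the set of diagrams in $W_{\min}(\rr)$ to which
some element of $\RC(v(\rr))$ maps. Starting from their ratio formula
and the main theorem of \cite{BF}, Knutson, Miller and Shimozono show
combinatorially that (\ref{eqn:component}) holds with the sum taken
over $W_{RP}(\rr)$; see \cite[Section~3.3]{Yong} for a summary.
Theorem~\ref{thm:main} gives $W_{RP}(\rr)=W_{\min}(\rr)$, and hence
(\ref{eqn:component}) itself. Nothing in this section is used below.

\section{Proof of Theorem~\ref{thm:main}}

Borrowing a term from \cite{Ze}, we call two laces {\em linked} if
their types $(i,j)$ and $(i',j')$, in some order, satisfy
\[i<i'\leq j+1\leq j'.\]

\begin{lemma}
\label{lemma:linked}
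A lacing diagram for $\rr$ has exactly $d(\rr)$ linked pairs of laces.
\end{lemma}
\begin{proof}
By (\ref{eqn:ranks}), there are $r_{p,q-1}-r_{pq}$ laces of type
$(i,q-1)$ with $i\leq p$, and $r_{p+1,q}-r_{pq}$ laces of type
$(p+1,j')$ with $j'\geq q$. So the $(p,q)$ term of (\ref{eqn:codim})
counts the linked pairs with $i'=p+1$ and $j=q-1$.
\end{proof}

In an $a\times b$ rectangle, number the rows from the bottom and the
columns from the right. Call the east end of row $s$ {\em entrance}
$s$, and the top of column $t$ {\em entrance} $a+t$.

\begin{lemma}
\label{lemma:sort}
For each $a\times b$ partial permutation $\rho$, there is an explicit
tiling $T(\rho)$ of this rectangle, with at most $\ell(\rho)$ crosses,
in which the pipe from entrance $s$ leaves at the bottom of column
$\tilde\rho(s)$ if $\tilde\rho(s)\leq b$, and on the west side
otherwise.
\end{lemma}
\begin{proof}
Give the pipe from entrance $s$ the label $\tilde\rho(s)$. We tile the
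rows from the top down, so that the $b$ descending pipes always carry
the $b$ smallest labels that have entered so far, increasing from right
to left. This holds at the top, by (\ref{eqn:tail}).

On reaching row $s$, let $c$ be the number of descending labels smaller
than $\tilde\rho(s)$. Put crosses in the $c$ rightmost boxes and elbows
in the rest. The new pipe passes the $c$ smaller labels and takes the
next place, the larger labels move one step west, and the largest of
the $b+1$ labels leaves the rectangle. So the property persists, and
the labels along the bottom are $1,\ldots,b$. The $c$ pipes crossed in
row $s$ came from entrances $s'>s$, so they give $c$ inversions
$(s,s')$ of $\tilde\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W=(w_1,\ldots,w_n)\in W_{\min}(\rr)$. Define $D=D(W)$ by filling
the corner with crosses, placing $T(w_k)$ in $B_{k,k-1}$ for
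$1\leq k\leq n$, and using elbows everywhere else. A cross $(p,q)$ in
$R_j$ lies west of $C_j$, so $p+q\leq d$. Thus $D$ is a pipe dream for
some $w\in S_d$. Say that a pipe has {\em type} $(i,j)$ if it enters
the grid in $C_i$ and leaves in $R_j$.

\smallskip
{\em The pipes follow the laces.}
A pipe entering the grid in $C_0$ starts at a vertex of column $0$. A
pipe entering in $C_k$, $k\geq1$, drops straight to the top of
$B_{k,k-1}$. By Lemma~\ref{lemma:sort}, those that leave this block at
the bottom arrive at precisely the vertices of column $k$ where laces
begin. The others run straight west from the block and have type
$(k,k-1)$.

From vertex $s$ of column $k$, the elbows of the square $B_{kk}$ lead
to its west side, in the $s$th row from the bottom. If $k=n$, the pipe
leaves the grid there. Otherwise it is at entrance $s$ of $T(w_{k+1})$.
By Lemma~\ref{lemma:sort}, it goes on to the next vertex of its lace if
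there is one, and leaves the grid in $R_k$ if there is not.

Hence $D$ maps to $W$. In particular $D$ determines $W$, so our map is
injective. Moreover, each lace is traced by its own pipe, of the same
type, and every other pipe has a type $(k,k-1)$. Therefore $w$
satisfies (Z1).

\smallskip
{\em Every cross is accounted for.}
At a cross in the corner, let the horizontal pipe have type $(i,j)$ and
the vertical pipe type $(i',j')$. The first runs straight to the left
side of the grid, and the second comes straight from the top. So the
cross is in $B_{i'j}$, and
\[i\leq j+1<i'\leq j'+1,\]
where the outer inequalities hold for all pipes. Thus $i<i'$ and
$j<j'$, and the two pipes do not trace linked laces. They cross only
once in the corner, since such a cross must lie in the higher of their
exit rows and the leftmost of their entry columns.

The pipes of two linked laces also have $i<i'$ and $j<j'$, so they
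cross by ($*$), and we have just seen that they do so outside the
corner. There are $d(\rr)$ such pairs by Lemma~\ref{lemma:linked}, and
at most $\ell(W)=d(\rr)$ crosses outside the corner by
Lemma~\ref{lemma:sort}. By the pigeonhole principle, each linked pair
crosses exactly once, and no other pair crosses outside the corner.

So no two pipes cross more than once, and two pipes that enter in the
same strip, or leave in the same strip, do not cross at all. The first
statement says that $D$ is an RC-graph. The second, with ($*$), says
that $w$ satisfies (Z2). Hence $w=v(\rr)$ and $D\in\RC(v(\rr))$.
\end{proof}

\begin{exa}
For the diagram of Example~\ref{exa:lace}, writing $+$ for a cross and
$\cdot$ for an elbow,
\[
D(W)=\quad
\begin{array}{c|cc|ccc|cc|}
 &1&2&3&4&5&6&7\\ \hline
3&+&+&\cdot&+&+&\cdot&\cdot\\
6&+&+&\cdot&\cdot&+&\cdot&\cdot\\ \hline
1&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
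2&\cdot&+&\cdot&\cdot&\cdot&\cdot&\cdot\\
7&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
4&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\
5&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot&\cdot\\ \hline
\end{array}
\]
Each pipe is marked at both ends by its entry column, and the left side
reads $v(\rr)$. Pipes $6$ and $7$ trace the laces of types $(0,0)$ and
$(0,1)$, and pipes $4$ and $5$ trace those of type $(1,2)$. The four
linked pairs $\{6,4\}$, $\{6,5\}$, $\{7,5\}$, $\{7,4\}$ use up the four
crosses outside the $2\times2$ corner.
\end{exa}

Minimality of $W$ was used only at the pigeonhole step. For an
arbitrary lacing diagram for $\rr$, the same count proves
$\ell(W)\geq d(\rr)$. For a minimal one, counting the crosses of $D(W)$
gives $\ell(v(\rr))=d(\rr)+\sum_{i\geq j+2}r_ir_j$, which is the length
formula that \cite{Yong} takes as an input.

\begin{thebibliography}{99}

\bibitem{AD} S.~Abeasis and A.~Del Fra,
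{\em Degenerations for the representations of an equioriented quiver of
type $A_m$}, Boll. Un. Mat. Ital. Suppl. (1980), no.~2, 157--171.

\bibitem{BB} N.~Bergeron and S.~Billey,
{\em RC-graphs and Schubert polynomials},
Experiment. Math. {\bf 2} (1993), 257--269.

\bibitem{Buch} A.~S.~Buch,
{\em Alternating signs of quiver coefficients},
J. Amer. Math. Soc. {\bf 18} (2005), 217--237; arXiv:math/0307014.

\bibitem{BFR} A.~S.~Buch, L.~M.~Feh\'er and R.~Rim\'anyi,
{\em Positivity of quiver coefficients through Thom polynomials},
Adv. Math. {\bf 197} (2005), 306--320; arXiv:math/0311203.

\bibitem{BF} A.~S.~Buch and W.~Fulton,
{\em Chern class formulas for quiver varieties},
Invent. Math. {\bf 135} (1999), 665--687.

\bibitem{Elkin} M.~Elkin,
{\em Three formulas for CSM classes of open quiver loci},
arXiv:2511.17723.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov,
{\em The Yang--Baxter equation, symmetric functions, and Schubert
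polynomials}, Discrete Math. {\bf 153} (1996), 123--143.

\bibitem{KMS} A.~Knutson, E.~Miller and M.~Shimozono,
{\em Four positive formulae for type $A$ quiver polynomials},
Invent. Math. {\bf 166} (2006), 229--325. Numbering follows
arXiv:math/0308142.

\bibitem{LR} A.~Lindberg and J.~Rajchgot,
{\em Combinatorial proofs of the type $A$ quiver component formulas},
arXiv:2503.09888.

\bibitem{Miller} E.~Miller,
{\em Alternating formulas for $K$-theoretic quiver polynomials},
Duke Math. J. {\bf 128} (2005), 1--17; arXiv:math/0312250.

\bibitem{Yong} A.~Yong,
{\em On combinatorics of quiver component formulas},
J. Algebraic Combin. {\bf 21} (2005), 351--371. Numbering follows the
July 2003 version of arXiv:math/0307019.

\bibitem{Ze} A.~V.~Zelevinsky,
{\em Induced representations of reductive $p$-adic groups II. On
irreducible representations of $GL(n)$},
Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 13} (1980), 165--210.

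\end{thebibliography}
\end{document}
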